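\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\en}{en}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sym}{\mathfrak S}
\newcommand{\alt}{\mathfrak a}
\newcommand{\reg}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
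\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\CC}{\mathsf C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sheaves with tautological Chern character]{Semistable sheaves with tautological Chern character on Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the semistable sheaves on the Hilbert scheme of $n\gg0$ points on a simply connected projective surface which have the Chern character of a tautological sheaf of positive degree. Up to extensions and quotients by trivial bundles, all of them are tautological. If there are no strictly semistable sheaves on the surface, this describes the entire Gieseker moduli space on the Hilbert scheme. It maps onto the moduli space on the surface, with fibres parametrised by Grassmannians, and for sufficiently positive classes the two spaces are isomorphic.
\end{abstract}
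\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over $\C$ and $X^{[n]}$ its Hilbert scheme of $n$ points. Pulling a coherent sheaf $F$ back from $X$ to the universal subscheme and pushing it forward to $X^{[n]}$ produces the \textit{tautological sheaf} $F^{[n]}$. The construction is exact, so it is also defined for classes in $K(X)$. After the work of Danila \cite{Dan} and Scala \cite{Sca1,Sca2} on the cohomology of these sheaves, Krug \cite{Kr1} proved the formulas
\begin{align}
\Ext^*(E^{[n]},F^{[n]})&\cong
\begin{aligned}[t]&\Ext^*(E,F)\otimes S^{n-1}\Ho^*(\reg_X)\ \oplus\\ &\Ext^*(E,\reg_X)\otimes\Ho^*(F)\otimes S^{n-2}\Ho^*(\reg_X)\,,\end{aligned}\label{krug1}\\
\Ext^*(E^{[n]},\reg_{X^{[n]}})&\cong\Ext^*(E,\reg_X)\otimes S^{n-1}\Ho^*(\reg_X)\,.\label{krug2}
\end{align}
In degree one, \eqref{krug1} computes a tangent space of a moduli space of sheaves on $X^{[n]}$. One would like to know this moduli space itself in terms of the surface.

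Parts of it are understood. Stability of tautological bundles was proved in increasing generality by Schlickewei \cite{Sch}, Wandel \cite{Wan1,Wan2} and Stapleton \cite{Sta}. Wandel also studied the additional infinitesimal deformations coming from the second summand of \eqref{krug1}. In situations where these are absent, Reede and Zhang \cite{RZ} and Krug, Reede and Zhang \cite{KRZ} showed that certain smooth projective families of tautological bundles, and of generalisations of them, are connected components of moduli spaces. These results start with a sheaf on $X$. They leave open which other sheaves on $X^{[n]}$ have the same Chern character. The closest statement of that kind known to us is O'Grady's uniqueness theorem for certain rigid bundles on general polarised deformations of Hilbert schemes of K3 surfaces \cite{OG}.

In this paper we prove a converse to the tautological construction. Let $X$ be simply connected with ample class $H$. Fix a class $v\in K(X)$ of positive rank and positive degree, and an integer $m$. Our main theorem (Theorem \ref{main}) says that for $n\gg0$ \textit{every} semistable sheaf $\E$ on $X^{[n]}$ with
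\[\ch(\E)=\ch(v^{[n]})+m\]
comes from a semistable sheaf $F$ on $X$ with $\ch(F)=\ch(v)$ by means of two exact sequences
\[0\to\reg^{\oplus a}\to\E'\to F^{[n]}\to0\quad,\quad 0\to\reg^{\oplus (a-m)}\to\E'\to\E\to0\,.\]
Semistability refers to the nef class on $X^{[n]}$ induced by $H$, or to its small ample perturbations by the boundary divisor. We do not assume that $\E$ is locally free or that it deforms to a tautological sheaf.

Suppose in addition that the slope semistable sheaves on $X$ with Chern character $\ch(v)$ are slope stable, and let $M$ be their moduli space. Then we determine all points of the Gieseker moduli space $\M$ on $X^{[n]}$ (Theorem \ref{moduli}). There is a morphism $\M\to M$ whose fibre over $F$ is parametrised bijectively by the Grassmannian
\[\Gr\bigl(e(F)-m,\ e(F)+h^0(F)\bigr)\quad,\quad e(F):=\dim\Ext^1(F,\reg_X)\,.\]
For $m=0$ the tangent space of this Grassmannian accounts for the second summand of \eqref{krug1}. If $v$ is sufficiently positive, then $\M\cong M$ as schemes. For example, for an ample line bundle $L$ and $n\gg0$, the bundle $L^{[n]}$ is the only semistable sheaf with its Chern character. For varying $m$, the existence problem for these sheaves on $X^{[n]}$ is exactly the Brill--Noether problem on $X$. On K3 surfaces, the Brill--Noether strata of $M$ give further irreducible components of $\M$.

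The proof takes place on $X^n$. We use the Bridgeland--King--Reid--Haiman equivalence \cite{BKR,Hai} in the form of \cite{Kr2}, under which $F^{[n]}$ corresponds to $\bigoplus_i\pr_i^*F$. Let $G$ be the zeroth cohomology sheaf of the complex corresponding to $\E$. To recover a summand $\pr_1^*F$, we take the Harder--Narasimhan filtration of $G$ along the first factor and let $P\subset G$ be its part of positive slope. A rank estimate for stable sheaves on simply connected surfaces bounds $\rk P$ independently of $n$. By symmetry, the degree of $P$ along the other factors is a multiple of $n-1$, so by semistability it cannot be positive. This forces equality in a relative Bogomolov inequality. The third Chern character then shows that $P$ is a pull-back from $X$ outside codimension three. Finally, the translates of $P$ generate $G$ there, with constant relations. The result resembles the Babylonian tower theorems on projective spaces, which begin with \cite{BV}, but no extendability of $\E$ is assumed.

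\section{Notations and conventions}

\begin{itemize}
\item $X$ is a simply connected smooth projective surface over $\C$ with an ample class $H$. Thus $\Ho^1(\reg_X)=0$ and $\Pic(X^n)=\Pic(X)^{\oplus n}$. All sheaves are coherent. Unless Gieseker is mentioned, \textit{(semi)stable} means torsion-free and slope (semi)stable. A property holds \textit{outside codimension $c$} if it holds off a closed subset of codimension at least $c$.
\item We fix $v\in K(X)$ of rank $r>0$ and degree $d=c_1(v)\cdot H>0$, and $m\in\Z$. A number is \textit{bounded} if it is bounded in terms of $X,H,v,m$, independently of $n$. \textit{Large} $n$ means $n\ge n_0(X,H,v,m)$. We set $\mu_n=nd/(nr+m)$, which tends to $d/r$.
\item $D$ is the nef class on $X^{[n]}$ induced by $H$, and $\delta=-c_1(\reg_X^{[n]})$. The class $H_\eps=D-\eps\delta$ is ample for small rational $\eps>0$.
\item $\varrho$ and $\alt$ are the standard and the alternating representation of a symmetric group. We write $\CC(F)=\bigoplus_{i=1}^n\pr_i^*F$, with its natural $\sym_n$-linearisation.
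\item We write $X^n=X\times Y$ with $Y=X^{n-1}$, on which $\sym_{n-1}$ acts. Powers of $X$ are polarised by $\sum\pr_i^*H$. The restrictions of a sheaf $A$ to $X\times\{y\}$ and $\{x\}\times Y$ are $A_y$ and $A_x$. If $c_1(A)=\sum\pr_i^*L_i$, we set
\[\deg_XA=L_1\cdot H\,,\qquad\deg_YA=\sum_{i\ge2}L_i\cdot H\,,\qquad\deg A=\deg_XA+\deg_YA\,.\]
Let $\gamma$ be the multiple of the class of a complete intersection curve in $Y$ which computes $\deg_Y$. We set
\[\beta_2(A)=\ch_2(A)\cdot(H\times\gamma)\quad,\quad\beta_3(A)=\ch_3(A)\cdot([X]\times\gamma)\,.\]
\item General complete intersection curves $C\subset X$ and $\Gamma\subset Y$ are chosen after the finitely many sheaves and maps under consideration. Restriction of these to $C\times Y$, $X\times\Gamma$ or $C\times\Gamma$ is then exact, commutes with $\ch$, and preserves torsion-freeness and reflexivity; see \cite[Section 1.1]{HL}.
\item \textit{Summation by parts} mostly refers to the following fact. Let $\lambda_1>\dots>\lambda_l$, and let $z_1,\dots,z_l$ have sum zero and non-positive partial sums $z_1+\dots+z_a$. Then $\sum\lambda_az_a\le0$, with equality only if all $z_a$ vanish.
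\end{itemize}

\section{Preliminary lemmas}

\subsection{Criteria for triviality}

\begin{lemma}\label{trivial}
Let $A$ be a torsion-free sheaf on a smooth polarised projective variety $(Z,h)$ of dimension $k$.
\begin{enumerate}
\item If $A$ is generically generated by global sections, then $\deg A\ge0$, with equality only if $A$ is trivial.
\item If $A$ is semistable of degree zero, then $h^0(A)\le\rk A$.
\item Let $Z$ be simply connected, $k\ge2$, and $A$ semistable of degree zero with $\ch_2(A)h^{k-2}\ge0$. Then $\ch_2(A)h^{k-2}=0$, the sheaf $A^{\vee\vee}$ is trivial, and $A=A^{\vee\vee}$ outside codimension three.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose an injection $\reg^{\oplus\rk A}\to A$. If $\deg A=0$, it is an isomorphism in codimension one, hence everywhere. For (2), apply (1) to the subsheaf generated by the global sections.

In (3), Bogomolov's inequality and the Hodge index theorem give
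\[0\le\ch_2(A)h^{k-2}\le\ch_2(A^{\vee\vee})h^{k-2}\le0\,.\]
Hence $A^{\vee\vee}/A$ vanishes outside codimension three. By \cite[Theorem 2]{Sim}, a reflexive semistable sheaf with $\ch_1h^{k-1}=\ch_2h^{k-2}=0$ is an iterated extension of stable bundles with vanishing Chern classes. These are flat by \cite{UY}, hence trivial, and the extensions split because $\Ho^1(\reg_Z)=0$.
\end{proof}

\subsection{A relative Bogomolov inequality}
We will use Faltings' theorem \cite{Fal,Ses}: for every semistable bundle $A$ on a smooth projective curve there is a bundle $B\ne0$ with $\Ho^*(A\otimes B)=0$. The following consequence is a standard form of the relative Bogomolov inequality; compare \cite{Mor}.

\begin{lemma}\label{bog}
Let $A\neq0$ be a torsion-free sheaf on $X\times Y$ which is semistable on the general fibre of one of the two projections. Then
\[\beta_2(A)\le\frac{\deg_XA\cdot\deg_YA}{\rk A}\,.\]
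\end{lemma}
\begin{proof}
Restrict $A$ to $C\times\Gamma$ for general curves of high degree. By the Mehta--Ramanathan theorem \cite[Theorem 7.2.1]{HL} and openness of semistability, the restriction is semistable on the general fibre of one projection, say on $C\times\{y\}$. Choose $B$ on $C$ with $\Ho^*(C,A_y\otimes B)=0$. Then $\pr_{\Gamma*}(A\otimes B)$ is torsion-free and generically zero, so it vanishes, and $R^1\pr_{\Gamma*}(A\otimes B)$ is torsion. By Grothendieck--Riemann--Roch,
\[0\ge\deg R\pr_{\Gamma*}(A\otimes B)=\rk B\cdot\ch_2(A_{|C\times\Gamma})+\chi(B)\deg(A_{|\Gamma})\,.\]
Now substitute $\chi(B)=-\rk B\cdot\deg(A_{|C})/\rk A$.
\end{proof}

\subsection{Rank and energy}
For a torsion-free sheaf $F\ne0$ on $X$ we define the \textit{energy}
\[\en(F)=\frac{(\deg F)^2}{H^2\rk F}-\ch_2(F)\,.\]
If $F$ is semistable of slope $\lambda$, Bogomolov's inequality and the Hodge index theorem give
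\begin{equation}\label{weak}
\en(F)\ge\frac{\lambda^2\rk F}{2H^2}\ge0\,.
\end{equation}
We need a bound on the rank which persists as $\lambda$ tends to zero. This concerns the Le Potier function of $X$ near the origin, for which see \cite{FLZ,Del}. We give a direct proof of what we need.

Fix a K\"ahler form in the class $H$. In this subsection $|\cdot|$ is the pointwise Hilbert--Schmidt norm and $\|\cdot\|$ the associated $L^2$-norm. The symbol $\lesssim$ denotes an inequality up to a factor depending only on $X$ and its metric. In particular, this factor does not depend on the rank.

\begin{lemma}\label{frame}
Let $F$ be a Hermitian bundle of rank $k$ on $X$ with a unitary connection of curvature $\Omega$. There is a smooth bundle map $u\colon X\times\C^k\to F$, of operator norm at most one at each point, with
\[\|\nabla u\|+\|1-uu^*\|\lesssim\|\Omega\|\,.\]
\end{lemma}
\begin{proof}
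Cover $X$ by finitely many small convex geodesic balls $U_\alpha$ of equal radius. Let $B_\alpha$ be the concentric balls of three times the radius, with normal coordinates. For $z\in B_\alpha$, parallel transport along the line segments starting at $z$ gives a unitary frame on $B_\alpha$. Its connection form satisfies
\[|A_z(x)|^2\lesssim\int_0^1|\Omega((1-t)z+tx)|^2\,dt\,.\]
Integrate over $x$ and $z$, changing the variable $x$ for $t\ge\frac12$ and the variable $z$ for $t\le\frac12$. We see that some choice of $z$ gives a frame $u_\alpha$ with $\|\nabla u_\alpha\|\lesssim\|\Omega\|$.

If $U_\alpha$ meets $U_\beta$, then $g_{\alpha\beta}=u_\alpha^*u_\beta$ is defined on $U_\alpha$ and $\|dg_{\alpha\beta}\|\lesssim\|\Omega\|$. By the Poincar\'e inequality, one of its values $c_{\alpha\beta}\in U(k)$ satisfies $\|g_{\alpha\beta}-c_{\alpha\beta}\|\lesssim\|\Omega\|$ on $U_\alpha\cap U_\beta$. We may take $c_{\beta\alpha}=c_{\alpha\beta}^{-1}$. For each non-empty triple intersection the cocycle relation gives
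\[|c_{\alpha\beta}c_{\beta\kappa}c_{\kappa\alpha}-1|\lesssim\|\Omega\|\,.\]
After multiplying the frames by constant unitary matrices, we have $c_{\alpha\beta}=1$ on a fixed spanning tree of the nerve of the cover. The nerve is simply connected. Hence, in the free group on the remaining edges, every generator is a fixed product of conjugates of boundaries of triangles. Since the Hilbert--Schmidt distance on $U(k)$ is bi-invariant, we obtain $|c_{\alpha\beta}-1|\lesssim\|\Omega\|$ for all edges. Thus $\|u_\alpha-u_\beta\|\lesssim\|\Omega\|$ on the overlaps.

Let $u=\sum\chi_\alpha u_\alpha$ for a partition of unity subordinate to the $U_\alpha$. On $U_\beta$ we have
\[u-u_\beta=\sum\chi_\alpha(u_\alpha-u_\beta)\quad,\quad\nabla u=\sum\chi_\alpha\nabla u_\alpha+\sum d\chi_\alpha\otimes(u_\alpha-u_\beta)\]
and $|1-uu^*|\le2|u-u_\beta|$. The estimate follows.
\end{proof}

\begin{prop}\label{gap}
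Every stable sheaf $F$ of positive degree on $X$ satisfies $\rk F\lesssim\en(F)$.
\end{prop}
\begin{proof}
Since $\en(F^{\vee\vee})\le\en(F)$, we may assume that $F$ is locally free, say of rank $k$. By \eqref{weak} we may assume that its slope is less than one. Choose a Hermite--Einstein metric \cite{Don}. By Chern--Weil theory its curvature satisfies $\|\Omega\|^2=8\pi^2\en(F)$. Let $u$ be as in Lemma \ref{frame}.

The mean curvature of $F\otimes\omega_X$ is bounded in operator norm independently of $F$. So the Bochner formula and the mean value inequality give $\sup|s|\lesssim\|s\|$ for $s\in\Ho^0(F\otimes\omega_X)$. In other words, the evaluation maps have operator norm $\lesssim1$. Hence, for orthonormal holomorphic sections $s_j$ and any bundle map $b$ with source $F\otimes\omega_X$,
\begin{equation}\label{bergman}
\sum_j\|bs_j\|^2\lesssim\|b\|^2\,.
\end{equation}
Let $S\subset\Ho^0(F\otimes\omega_X)$ consist of those $s$ for which $u^*s$ is orthogonal to $\Ho^0(\omega_X^{\oplus k})$. Its codimension is at most $kp_g$. For $s\in S$, the spectral gap of $\bar\partial$ on $\omega_X$ gives $\|u^*s\|\lesssim\|(\bar\partial u^*)s\|$. For an orthonormal basis $s_j$ of $S$ we conclude from \eqref{bergman} that
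\[\dim S\le2\sum_j\|(1-uu^*)s_j\|^2+2\sum_j\|u^*s_j\|^2\lesssim\|1-uu^*\|^2+\|\nabla u\|^2\lesssim\en(F)\,.\]
By stability, $h^2(F\otimes\omega_X)=h^0(F^\vee)=0$. Riemann--Roch therefore gives
\[k(1+p_g)+\tfrac12c_1(F)\cdot c_1(\omega_X)+\ch_2(F)\le kp_g+\dim S\,.\]
We have $-\ch_2(F)\le\en(F)$ and $|c_1(F)\cdot c_1(\omega_X)|\lesssim\|\operatorname{tr}\Omega\|\lesssim\sqrt{k\en(F)}$. Thus $k\lesssim\en(F)+\sqrt{k\en(F)}$, which implies the assertion.
\end{proof}

\section{Image of semistable sheaves under the Bridgeland--King--Reid equivalence}\label{image}

\subsection{The Bridgeland--King--Reid equivalence}\label{bkr}
The cycles supported at exactly $n-j$ points form a stratum of codimension $2j$ in $S^nX$. Over it, the fibres of the Hilbert--Chow morphism have dimension $j$ \cite{Bri}. We note two consequences. The preimage in $X^{[n]}$ of a closed set of codimension $c$ has codimension at least $c/2$. The non-reduced subschemes containing a given point of $X$ form a set of codimension at least three.

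Let $I^nX$ be the isospectral Hilbert scheme. It is integral, $p\colon I^nX\to X^n$ is birational, and $q\colon I^nX\to X^{[n]}$ is finite and flat \cite{Hai}. By \cite{BKR,Hai} and \cite[Proposition 2.8, Theorem 3.6]{Kr2}, the functor
\[\Psi=q_*^{\sym_n}\circ Lp^*\colon\D^b_{\sym_n}(X^n)\to\D^b(X^{[n]})\]
is an equivalence with $\Psi(\reg)\cong\reg$ and $\Psi(\CC(F))\cong F^{[n]}$. It sends vector bundles to vector bundles and commutes with restriction over open subsets of $S^nX$. Its inverse is its right adjoint $Rp_*q^!$.

Let $z\in X^n$ be a point whose stabiliser is generated by a transposition. For an equivariant complex $K$, let $\vartheta(K)$ be the virtual multiplicity of $\alt$ in the derived fibre of $K$ at $z$. This number is additive in $K$ and independent of $z$. We have
\begin{equation}\label{theta}
\vartheta(\reg)=0\,,\quad\vartheta(\varrho\otimes\reg)=1\,,\quad\vartheta(\CC(F))=\rk F\,,\quad\vartheta(K\otimes\alt)=\rk K-\vartheta(K)\,.
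\end{equation}

\begin{lemma}\label{transfer}
Let $\E$ be a torsion-free sheaf on $X^{[n]}$. Set $K=\Psi^{-1}(\E)$ and $G=\cH^0(K)$.
\begin{enumerate}
\item $G$ is torsion-free and $\cH^j(K)=0$ for $j<0$. For $j>0$, the sheaf $\cH^j(K)$ is supported on the union of the diagonals, in codimension at least $2j$.
\item $\E$ is $D$-semistable if and only if $G$ is semistable. It is $D$-stable if and only if all $\sym_n$-invariant subsheaves of $G$ of intermediate rank have smaller slope than $G$.
\item If $\ch(\E)=\ch(v^{[n]})+m$, then $\ch(K)=\sum_i\pr_i^*\ch(v)+m$ and $\vartheta(K)=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The object $q^!\E$ is a torsion-free sheaf, because $q_*q^!\E=(q_*\reg)^\vee\otimes\E$. Together with the dimensions of the fibres of $p$ this gives (1).

Part (2) is the comparison used in \cite[Section 1]{Sta}. Off the diagonals, $G$ is the pull-back of $\E$ along an \'etale $\sym_n$-cover. So saturated subsheaves of $\E$ correspond to invariant saturated subsheaves of $G$. Their degrees are proportional, since $\delta\cdot D^{2n-1}=0$. Moreover, the maximal destabilising subsheaf of $G$ is invariant.

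By Riemann--Roch, $\ch(K)$ depends only on $\ch(\E)$. So does $\vartheta(K)$, which is the Euler pairing of $K$ with an equivariant sheaf on the orbit of $z$. Hence both can be computed from $\CC(v)+m[\reg]$.
\end{proof}

\textit{For the rest of this section, $n$ is large and $\E$ is $D$-semistable with $\ch(\E)=\ch(v^{[n]})+m$.} Thus $G$ is semistable of slope $\mu_n$, with $\deg_XG=d$. Furthermore,
\begin{equation}\label{chG}
\ch_2(G)=\sum_i\pr_i^*\ch_2(v)+\ch_2(\cH^1(K))\quad,\quad\ch_3(G)=\ch_3(\cH^1(K))\,.
\end{equation}
Here $\ch_2(\cH^1(K))$ is a non-negative multiple of the sum of the classes of the pairwise diagonals.

\subsection{The relative Harder--Narasimhan filtration}
Take the Harder--Narasimhan filtration of $G$ on the generic fibre of $X\times Y\to Y$, and extend it to saturated subsheaves
\[0=G_0\subset G_1\subset\dots\subset G_l=G\,.\]
By uniqueness they are $\sym_{n-1}$-invariant. The quotients $Q_a=G_a/G_{a-1}$ are torsion-free of rank $r_a$. For general $y$ the sheaves $Q_{a,y}$ are semistable, with slopes $\lambda_1>\dots>\lambda_l$. Since $d>0$, there is a largest index $t$ with $\lambda_t>0$. We set
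\[P=G_t\quad,\quad Q=G/P\,.\]
By \eqref{chG} and Lemma \ref{bog},
\begin{equation}\label{chain}
0\le\beta_2(\cH^1(K))=\sum_a\beta_2(Q_a)\le\sum_a\lambda_a\deg_YQ_a\,.
\end{equation}

\begin{lemma}\label{small}
The rank of $P$ is bounded. Every $\sym_{n-1}$-invariant subsheaf $A\subset P$ with $\deg_XA\ge0$ satisfies $\deg_YA\le0$.
\end{lemma}
\begin{proof}
Since $G$ is semistable, summation by parts gives
\[\sum_a\lambda_a\,(r_a\lambda_a+\deg_YQ_a-\mu_nr_a)\le0\,.\]
Together with \eqref{chain} this yields $\sum r_a\lambda_a^2\le\mu_nd$. By \eqref{chG} we have $\ch_2(G_y)\ge\ch_2(v)$ for general $y$. So the energies of the stable Jordan--H\"older factors of all the $Q_{a,y}$ add up to at most $\mu_nd/H^2-\ch_2(v)$. Each of them is non-negative. Proposition \ref{gap} now bounds the total rank of the factors of positive degree, which is $\rk P$.

For $A$ as in the statement, $\deg_YA\le\deg A\le\mu_n\rk P$. The right-hand side is bounded, whereas $\deg_YA$ is divisible by $n-1$.
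\end{proof}

\begin{prop}\label{equality}
Let $x\in X$ and $y\in Y$ be general.
\begin{enumerate}
\item $Q_y$ is semistable of degree zero, and $\deg_XP=d$.
\item $\deg_YP=\beta_2(P)=\beta_2(Q)=0$.
\item $K$ agrees with $G$ outside codimension three. In particular, $\ch_2(G)=\sum_i\pr_i^*\ch_2(v)$, and $\ch_3(G)$ is an effective class.
\item $P_x$ is semistable of degree zero.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{small} we have $\deg_YG_a\le0$ for $a\le t$. Hence
\[\sum_{a\le t}\lambda_a\deg_YQ_a=\sum_{a<t}(\lambda_a-\lambda_{a+1})\deg_YG_a+\lambda_t\deg_YG_t\le0\,.\]
Suppose that there are negative slopes, and let $\lambda_s$ be the first of them. For $a\ge s$, the quotient $G/G_{a-1}$ has positive degree and negative $\deg_X$, so it has positive $\deg_Y$. Thus
\[\sum_{a\ge s}\lambda_a\deg_YQ_a=\lambda_s\deg_Y(G/G_{s-1})+\sum_{a>s}(\lambda_a-\lambda_{a-1})\deg_Y(G/G_{a-1})<0\,.\]
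This contradicts \eqref{chain}, which proves (1). It also follows that equality holds throughout \eqref{chain}. Therefore $\deg_YG_a=0$ for $a\le t$, and $\beta_2(Q_a)=0$ for all $a$. This gives (2). The sum of the diagonals has positive intersection with $H\times\gamma$, so $\ch_2(\cH^1(K))=0$. This gives (3).

For (4) it suffices to show that $Q_{a,x}$ is semistable for $a\le t$. Let $A_1,A_2,\dots$ be the quotients of the relative Harder--Narasimhan filtration of $Q_a$ for the projection to $X$. The numbers $\nu_i=\deg_YA_i/\rk A_i$ decrease strictly, and $\sum\nu_i\rk A_i=0$. By Lemma \ref{bog},
\[0=\beta_2(Q_a)\le\sum_i\nu_i\,(\deg_XA_i-\lambda_a\rk A_i)\,.\]
Since $Q_{a,y}$ is semistable, summation by parts shows that $\deg_XA_1=\lambda_a\rk A_1>0$. If there were more than one quotient, we would have $\deg_YA_1>0$. The preimage of $A_1$ in $G_a$ would then contradict Lemma \ref{small}.
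\end{proof}

\subsection{The positive part is a pull-back}

\begin{prop}\label{hull}
There is a vector bundle $E'$ on $X$ with $P^{\vee\vee}\cong\pr_X^*E'$. Every component of codimension two of the support of $T=P^{\vee\vee}/P$ has the form $\{x\}\times Y$.
\end{prop}
\begin{proof}
Set $P'=P^{\vee\vee}$ and $E'=\pr_{X*}P'$. The sheaf $E'$ is reflexive, hence locally free. By Proposition \ref{equality}(4) and Lemma \ref{trivial}(2), $\rk E'\le\rk P$.

Choose $k$ large and sufficiently divisible, so that all $k\lambda_a$ are integers, and a general curve $C\in|kH|$. It contains no associated point of $R^1\pr_{X*}P'$, so $E'_{|C}=\pr_{C*}(P'_{|C\times Y})$. Fix a general $y\in Y$. All $Q_a$ are locally free along $C\times\{y\}$, and by Mehta--Ramanathan they are semistable on this curve.

Let $x$ be any point of $C$. We apply Faltings' theorem to the semistable bundle $\bigoplus_aQ_{a,y|C}(-k\lambda_ax)$ of degree zero. Since $k\lambda_a\ge1$ for $a\le t$, we obtain a bundle $B$ on $C$ with
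\[\chi(B)=0\,,\qquad\Ho^*(C,Q_y\otimes B)=0\,,\qquad\Ho^1(C,P_y\otimes B(-x))=0\,.\]
In particular, $P_y\otimes B$ has no first cohomology and is generated at $x$ by its global sections. Consider
\[R^i=R^i\pr_{Y*}(G_{|C\times Y}\otimes B)\,,\qquad i=0,1\,.\]
The sheaf $R^1$ is torsion. The direct image of $Q_{|C\times Y}\otimes B$ is torsion-free and generically zero, so $R^0=\pr_{Y*}(P_{|C\times Y}\otimes B)$. Near $y$, this sheaf is locally free with fibre $\Ho^0(C,P_y\otimes B)$.

Evaluation at sufficiently many general points $x_j\in C$ embeds $R^0$ into a direct sum of copies of the $P_{x_j}$. So all subsheaves of $R^0$ have non-positive degree. On the other hand, as $\chi(B)=0$, Grothendieck--Riemann--Roch gives
\[\ch_i(R^0)-\ch_i(R^1)=\rk B\cdot\pr_{Y*}\bigl(\ch_{i+1}(G)\cdot[C\times Y]\bigr)\,.\]
For $i=1$ the right-hand side is zero by Proposition \ref{equality}(3). Hence $R^0$ is semistable of degree zero, and $R^1$ vanishes outside codimension two. For $i=2$ we conclude that $\ch_2(R^0)$ has non-negative degree, because $\ch_2(R^1)$ and $\ch_3(G)$ are effective. By Lemma \ref{trivial}(3), $R^0$ is trivial on its locally free locus $Y^\circ$, whose complement has codimension at least three.

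As $P'_{|C\times Y}$ is reflexive, we have
\[\Ho^0(Y^\circ,R^0)=\Ho^0(C\times Y^\circ,P\otimes B)\subset\Ho^0(C\times Y,P'\otimes B)=\Ho^0(C,E'\otimes B)\,.\]
The sections on the left generate $P'\otimes B$ at $(x,y)$. Since $x\in C$ was arbitrary, the map $\pr_X^*E'\to P'$ is surjective along $C\times\{y\}$. So the two sheaves have the same rank, and the degeneracy divisor of the map has $\deg_X=0$. It also has $\deg_Y=0$ by Proposition \ref{equality}(2). Thus it is empty, and the map is an isomorphism by reflexivity.

It follows that the sections above generate $E'\otimes B$ at $x$. Hence $P=P'$ along $\{x\}\times Y^\circ$. This excludes components of the support of $T$ of the form $X\times Z'$ with $Z'$ of codimension two. Any other component $Z$ of codimension two meets the general $X\times\Gamma$ in a non-empty curve. Since $\beta_2(T)=-\beta_2(P)=0$, all components of this curve are contracted by $\pr_X$. So $Z$ dominates $Y$ and its general fibre is constant along $\Gamma$. Two general points of $Y$ lie on such a curve $\Gamma$, so $Z$ is a fibre of $\pr_X$.
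\end{proof}

Let $P_i\subset G$ be the translate of $P$ by a permutation sending $1$ to $i$. The inclusions define an equivariant map
\[\varphi\colon\bigoplus_{i=1}^nP_i\to G\,.\]

\begin{lemma}\label{generate}
For general $y\in Y$, the sheaf $Q_y$ is trivial and $\varphi_y$ is surjective with trivial kernel.
\end{lemma}
\begin{proof}
By Proposition \ref{hull}, the sheaves $P_{i,y}$ are trivial for $i\ge2$. Let $I$ be the image of $\varphi$. Then $I_y/P_y$ is globally generated, so $\deg_XI\ge d$. By symmetry, $\deg I\ge nd=\deg G$. As $G$ is semistable of positive slope, $I$ has full rank. So $\bigoplus_{i\ge2}P_{i,y}\to Q_y$ is generically surjective, and $Q_y$ is trivial by Lemma \ref{trivial}(1). Being a map of trivial bundles, it is surjective with trivial kernel. This kernel is isomorphic to $\ker\varphi_y$.
\end{proof}

\begin{prop}\label{pullback}
There is a subsheaf $E\subset E'$ of finite colength such that $P=\pr_X^*E$ outside codimension three.
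\end{prop}
\begin{proof}
Restrict to $X\times\Gamma$ for general $\Gamma$. We first show that $\beta_3(Q)\le0$. By Lemma \ref{generate}, $Q_{|X\times\Gamma}$ is trivial over a dense open subset of $\Gamma$. So it embeds into the pull-back of a vector bundle on $\Gamma$, with cokernel supported on finitely many fibres. Filtering by the powers of the ideals of these fibres, we write the cokernel as an iterated extension of globally generated sheaves $T_j$ on copies of $X$. The fibres have trivial normal bundles. Hence, up to a positive factor,
\[\beta_2(Q)=-\sum\deg T_j\quad,\quad\beta_3(Q)=-\sum\ch_2(T_j)\,.\]
Since $\beta_2(Q)=0$, all $T_j$ have degree zero. By Lemma \ref{trivial}(1), each $T_j$ is an extension of a trivial bundle by a sheaf of finite length. Thus $\beta_3(Q)\le0$.

We have $\beta_3(Q)-\beta_3(T)=\beta_3(G)\ge0$, so $\beta_3(T)\le0$. By Proposition \ref{hull}, $T_{|X\times\Gamma}$ is a quotient of $\pr_X^*(E'_{|Z_0})$ for some finite subscheme $Z_0\subset X$. Its direct image on $\Gamma$ is therefore a quotient of $\Ho^0(E'_{|Z_0})\otimes\reg_\Gamma$. The degree of this quotient is a positive multiple of $\beta_3(T)$. Hence the degree is zero and the quotient is constant.

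Thus the subsheaf $P_y\subset E'$ is constant along $\Gamma$, and so it is equal to a fixed $E$ for general $y\in Y$. The sheaves $P$ and $\pr_X^*E$ then agree over a dense open subset of $Y$, and in particular at the generic points of the sets $\{x\}\times Y$. At all other points of codimension at most two, both are equal to $\pr_X^*E'$.
\end{proof}

\subsection{Description of $\Psi^{-1}(\E)$}

\begin{prop}\label{description}
There are a semistable sheaf $F$ on $X$ with $\ch(F)=\ch(v)$, a bounded integer $a$, and exact sequences of equivariant sheaves
\begin{equation}\label{sequences}
0\to\reg^{\oplus a}\to G'\to\CC(F)\to0\quad,\quad0\to\reg^{\oplus(a-m)}\to G'\to\bar G\to0
\end{equation}
such that $\Hom(G',\reg)=0$ and $K\cong\bar G$ outside codimension three. Here $\reg$ carries its natural linearisation.
\end{prop}
\begin{proof}
Set $a=\rk E-r$, which is bounded by Lemma \ref{small}. Since $G_y$ is an extension of a trivial bundle by $E$, we have $\ch(E)=\ch(v)+a$.

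By Lemma \ref{generate} and symmetry, on the general fibre in each of the $n$ directions the cokernel of $\varphi$ is zero and $N=\ker\varphi$ is trivial. So the cokernel vanishes outside codimension two, and $N$ is zero or semistable of degree zero. Propositions \ref{equality}(3) and \ref{pullback} give $\ch_2(N)=\ch_2(\operatorname{coker}\varphi)$, an effective class. By Lemma \ref{trivial}(3), outside codimension three there is an exact sequence
\[0\to W\otimes\reg\to\bigoplus_i\pr_i^*E\to G\to0\,,\]
where $W$ is a subrepresentation of $\Ho^0(\bigoplus_i\pr_i^*E)$.

We have to determine the linearisations. That of $P$ induces an $\reg_X$-linear action of $\sym_{n-1}$ on $E$. For $n\ge6$, the only irreducible representations of $\sym_{n-1}$ of dimension less than $n-2$ are the two characters. Hence $E=E_+\oplus(E_-\otimes\alt)$, and the middle term is $\CC(E_+)\oplus(\CC(E_-)\otimes\alt)$. We have $\Ho^0(\CC(E_\pm))=\Ho^0(E_\pm)\otimes(\C\oplus\varrho)$, and the representations $\C,\varrho,\alt,\varrho\otimes\alt$ are distinct. So outside codimension three $G\cong G_+\oplus(G_-\otimes\alt)$, where
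\[G_\pm=\CC(E_\pm)\big/\bigl((V_0^\pm\oplus V_1^\pm\otimes\varrho)\otimes\reg\bigr)\]
for subspaces $V_0^\pm,V_1^\pm\subset\Ho^0(E_\pm)$. Comparing ranks, we get $(n-1)\dim V_1^\pm\le n\rk E$. Thus $\vartheta(G_\pm)=\rk E_\pm-\dim V_1^\pm$ is bounded. By \eqref{theta} and Lemma \ref{transfer}(3),
\[r=\vartheta(G_+)+\rk G_--\vartheta(G_-)\,,\]
so $\rk G_-$ is bounded too. All Harder--Narasimhan slopes of $E\cong P_y$ are positive. So $E_-\ne0$ would imply $\deg G_-\ge n$, which contradicts the semistability of $G$. Hence $E_-=0$. We write $\bar G=G_+$ and $V_i=V_i^+$. The values of $\vartheta$ and of the rank give $\dim V_1=a$ and $\dim V_0=a-m$.

Let $F$ be the cokernel of $V_1\otimes\reg_X\to E$, and set $G'=\CC(E)/(V_1\otimes\varrho\otimes\reg)$. This sheaf has rank $nr+a$ and surjects onto $\CC(F)$. As $n>a$, we get $\rk F\le r$. So $V_1\otimes\reg_X\to E$ is injective and $\ch(F)=\ch(v)$. Since $\CC(\reg_X)=(\C\oplus\varrho)\otimes\reg$, we obtain the sequences \eqref{sequences}. Also $\Hom(G',\reg)=0$, because $\Hom(E,\reg_X)=0$.

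Let $F'\subset F$ have rank $r'\ge0$ and degree $d'$. The preimage of $\CC(F')$ in $G'$ has rank $nr'+a$ and degree $nd'$. Passing to its image in $\bar G$ does not increase the rank or decrease the degree. Hence
\[nd'\le\mu_n(nr'+a)\,.\]
For large $n$ this forces the integer $rd'-r'd$ to be non-positive. In particular, the torsion of $F$ has finite length. It lifts to $E$, because $\Ext^1$ from a sheaf of finite length to $\reg_X$ vanishes. So it is zero, and $F$ is semistable.
\end{proof}

\section{Moduli spaces of sheaves with tautological Chern character}

\subsection{Classification of the semistable sheaves}

\begin{lemma}\label{depth}
Let $F$ be a torsion-free sheaf on $X$ and $G'$ an equivariant extension of $\CC(F)$ by $\reg^{\oplus a}$. Let $V\subset\Ho^0(G')^{\sym_n}$ be a subspace with $\dim V\le n-4$. Then $V\otimes\reg\to G'$ is injective. Its cokernel $\bar G$ and the object $\Psi(\bar G)$ are torsion-free sheaves of homological dimension at most one. Moreover, $\Psi(\bar G)$ is locally free at those points of codimension two of $X^{[n]}$ which lie in the boundary divisor.
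\end{lemma}
\begin{proof}
Let $Z_1\subset X^n$ be the locus where some coordinate is a singular point of $F$. Off $Z_1$, the sheaf $G'$ is a vector bundle with subbundle $\reg^{\oplus a}$. Suppose that $0\ne s\in V$ vanishes at $(x_1,\dots,x_n)\notin Z_1$. Then its image in $\Ho^0(\CC(F))^{\sym_n}=\Ho^0(F)$ is a non-zero section vanishing at all the $x_i$. As $s$ varies, such points lie in a closed set $Z_2$ of dimension at most $n+\dim V-1\le2n-5$. So the map is injective, and $\bar G$ is locally free off $Z_1\cup Z_2$.

Since $F$ has homological dimension at most one, so has $\bar G$. Applying $\Psi$ to an equivariant locally free resolution of length one gives a generically injective map of vector bundles. So $\Psi(\bar G)$ is a sheaf of homological dimension at most one as well. By the codimension estimates of Subsection \ref{bkr}, it is locally free in codimension one and at the points in the statement. Both sheaves are torsion-free, since they have no associated points of codimension greater than one.
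\end{proof}

\begin{theorem}\label{main}
Let $X$ be a simply connected smooth projective surface with an ample class $H$. Let $v\in K(X)$ have positive rank and positive degree, and let $m\in\Z$. There is an $n_0$ with the following property. For $n\ge n_0$, every $D$-semistable sheaf $\E$ on $X^{[n]}$ with $\ch(\E)=\ch(v^{[n]})+m$ fits into exact sequences
\[0\to\reg^{\oplus a}\to\E'\to F^{[n]}\to0\quad,\quad0\to\reg^{\oplus(a-m)}\to\E'\to\E\to0\,,\]
where $F$ is a semistable sheaf on $X$ with $\ch(F)=\ch(v)$, and $\Hom(\E',\reg)=0$.
\end{theorem}
\begin{proof}
Applying $\Psi$ to \eqref{sequences} gives such sequences with $\bar\E=\Psi(\bar G)$ in place of $\E$. In particular $\ch(\bar\E)=\ch(\E)$. The two sheaves are isomorphic off the preimage $Z\subset X^{[n]}$ of a closed subset of $S^nX$ of codimension at least three. The set $Z$ has codimension at least two, and its points of codimension two lie in the boundary divisor. By Lemma \ref{depth} and the Auslander--Buchsbaum formula, $\bar\E$ has depth at least two at every point of $Z$. So the isomorphism extends to a map $\E\to\bar\E$. This map is injective, as $\E$ is torsion-free. It is surjective, as the Hilbert polynomials agree.
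\end{proof}

\subsection{Quotients of the universal extension}
\textit{From now on we assume that every semistable sheaf on $X$ with Chern character $\ch(v)$ is stable.} Let $M$ be the projective moduli space of these sheaves. For $F\in M$ we set
\[e(F)=\dim\Ext^1(F,\reg_X)=h^1(F\otimes\omega_X)\,.\]
This number is bounded. By \eqref{krug2} we have $\Hom(F^{[n]},\reg)=0$ and $\dim\Ext^1(F^{[n]},\reg)=e(F)$. Let
\[0\to\reg^{\oplus e(F)}\to\U_F\to F^{[n]}\to0\]
be the universal extension. Since $\Ho^1(\reg_{X^{[n]}})=0$ and $\Ho^0(F^{[n]})=\Ho^0(F)$, it satisfies
\begin{equation}\label{universal}
\Hom(\U_F,\reg)=\Ext^1(\U_F,\reg)=0\quad,\quad h^0(\U_F)=e(F)+h^0(F)\,.
\end{equation}
For a subspace $V\subset\Ho^0(\U_F)$ we let $\E(F,V)$ be the cokernel of $V\otimes\reg\to\U_F$. The analogous construction on K3 surfaces underlies \cite{Mar} and \cite{Yos}.

\begin{prop}\label{stable}
Let $n$ be large, $F\in M$, and $\dim V=e(F)-m$. Then $\E(F,V)$ is $D$-stable with Chern character $\ch(v^{[n]})+m$. The sheaf $\U_F$ is simple.
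\end{prop}
\begin{proof}
Set $G'=\Psi^{-1}(\U_F)$ and $G=G'/(V\otimes\reg)$. Lemma \ref{depth} shows that $G$ and $\E(F,V)=\Psi(G)$ are torsion-free, and it gives the Chern character. Suppose that $A\subset G$ is an invariant saturated subsheaf of intermediate rank and of slope at least $\mu_n$. Let $A'\subset G'$ be its preimage and $\bar A$ the image of $A'$ in $\CC(F)$. Then
\[\deg\bar A\ge\deg A>0\quad,\quad\rk\bar A\le\rk A+\dim V\,.\]
Let $A_1=\bar A\cap\pr_1^*F$ have rank $r'$. The quotient $\bar A/A_1$ embeds into a sheaf which is trivial on the general $X\times\{y\}$. Hence $\deg\bar A=n\deg_X\bar A\le n\deg_XA_1$, and so $r'>0$. By symmetry, $\rk\bar A\ge nr'$. If $r'<r$, the stability of $F$ gives
\[n\cdot\frac{dr'-1}{r}\ge\deg A\ge\mu_n(nr'-\dim V)\,,\]
which is false for large $n$.

Thus $r'=r$, and $G/A=G'/A'$ is generically generated by the invariant sections $\reg^{\oplus e(F)}$. Its rank is bounded, its slope is at most $\mu_n$, and its degree is a non-negative multiple of $n$. So its degree is zero. By Lemma \ref{trivial}(1) it is a trivial bundle generated by invariant sections. This contradicts \eqref{universal}. Stability follows from Lemma \ref{transfer}(2).

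Since $e(F)$ takes finitely many values, we may also apply this with $m=e(F)$ and $V=0$. So $\U_F$ is $D$-stable, and hence simple.
\end{proof}

\subsection{From the nef class to ample classes}
In the next lemma $n$ is fixed, and the constants may depend on it. For statements like its second part see \cite{Sta,RZ}.

\begin{lemma}\label{ample}
\begin{enumerate}
\item For a fixed Chern character and $0<\eps\ll1$, every $H_\eps$-semistable sheaf on $X^{[n]}$ is $D$-semistable.
\item For a bounded family of $D$-stable sheaves and $0<\eps\ll1$, all members are $H_\eps$-stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\E$ be $H_\eps$-semistable but not $D$-semistable, with Harder--Narasimhan factors $A_i$ for $D$. Set $\xi_i=c_1(A_i)/\rk A_i-c_1(\E)/\rk\E$, and let $N$ be the maximum of the $\|\xi_i\|$ for a fixed norm. Since $\xi_1H_\eps^{2n-1}\le0$, we have
\[0<\xi_1D^{2n-1}\le\xi_1(D^{2n-1}-H_\eps^{2n-1})=O(\eps N)\,.\]
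As $\sum\rk A_i\cdot\xi_i=0$, all the numbers $\xi_iD^{2n-1}$ are $O(\eps N)$. Bogomolov's inequality holds for sheaves which are semistable with respect to the nef class $D$ \cite[Theorem 3.2]{Lan}. Applied to the $A_i$, it bounds $-\sum\rk A_i\cdot\xi_i^2D^{2n-2}$ from above in terms of $\ch(\E)$.

The decomposition $\NS(X^{[n]})=\NS(X)\oplus\Z\delta$ is orthogonal for the form $\xi^2D^{2n-2}$, and $\delta^2D^{2n-2}<0$. So, by the Hodge index theorem on $X^n$, the form is negative definite on the hyperplane $\xi D^{2n-1}=0$. We get $N^2=O(1)+O(\eps^2N^2)$, hence $N=O(1)$ and $0<\xi_1D^{2n-1}=O(\eps)$. This is impossible for small $\eps$, since the denominator of $\xi_1D^{2n-1}$ is at most $(\rk\E)^2$.

For (2), fix an ample class $H_{\eps_1}$. The $H_\eps$-slope is a convex combination of the slopes for the curve classes $D^iH_{\eps_1}^{2n-1-i}$, and the weight of $D^{2n-1}$ tends to one. All members of the family embed into a fixed direct sum of line bundles. So all these slopes are uniformly bounded above on their subsheaves. For $D^{2n-1}$, the stability inequality has a uniform positive margin by integrality. The assertion follows.
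\end{proof}

\subsection{The moduli space}

\begin{theorem}\label{moduli}
In the situation of Theorem \ref{main}, assume that every semistable sheaf on $X$ with Chern character $\ch(v)$ is stable. Let $n$ be large and then $\eps>0$ sufficiently small. Let $\M$ be the moduli space of Gieseker $H_\eps$-semistable sheaves on $X^{[n]}$ with Chern character $\ch(v^{[n]})+m$.
\begin{enumerate}
\item All these sheaves are slope stable, and $(F,V)\mapsto\E(F,V)$ is a bijection
\[\bigl\{(F,V)\mid F\in M,\ V\in\Gr\bigl(e(F)-m,\Ho^0(\U_F)\bigr)\bigr\}\longrightarrow\M(\C)\,.\]
\item There is a morphism $f\colon\M\to M$ with $f(\E(F,V))=F$. The Grassmannian in (1) maps to the fibre over $F$ by a bijective morphism.
\item For $m=0$, the assignment $F\mapsto F^{[n]}$ is a section $\tau\colon M\to\M$ of $f$. It is a local isomorphism at $F$ if and only if $h^0(F)\,e(F)=0$.
\end{enumerate}
\end{theorem}
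\begin{proof}
The sheaves $\E(F,V)$ form a bounded family. So they are $H_\eps$-stable by Proposition \ref{stable} and Lemma \ref{ample}(2). Conversely, by Lemma \ref{ample}(1), Theorem \ref{main} applies to every Gieseker semistable sheaf $\E$. The extension $\E'$ is the push-out of $\U_F$ along a map $\reg^{\oplus e(F)}\to\reg^{\oplus a}$. This map is surjective because $\Hom(\E',\reg)=0$. The kernel of the resulting surjection $\U_F\to\E$ is an extension of trivial bundles, hence trivial. So $\E\cong\E(F,V)$ for some $V$.

Next we recover $F$ from $\E$ by a functor; compare \cite{KR} for the reconstruction of $F$ from $F^{[n]}$. With $K=\Psi^{-1}(\E)$ we set
\[\Theta(\E)=\Cone\Bigl(R\Gamma(X^n,K)^{\sym_n}\otimes\reg_X\to(R\pr_{X*}K)^{\sym_{n-1}}\Bigr)\,.\]
Write $S^j=S^j\Ho^*(\reg_X)$. Restriction to a fibre of a projection gives a map $S^j\to S^{j-1}$. Since $\Ho^1(\reg_X)=0$, it is bijective in degrees at most three if $j\ge2$. By the K\"unneth formula, $\cH^i\Theta(\reg)=0$ for $i\le2$. For $K=\CC(F)$, the map on cohomology sheaves is
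\[\Ho^*(F)\otimes S^{n-1}\otimes\reg_X\longrightarrow\bigl(F\otimes S^{n-1}\bigr)\oplus\bigl(\Ho^*(F)\otimes S^{n-2}\otimes\reg_X\bigr)\,,\]
and its second component is bijective in degrees at most three. Hence, for $\E=\E(F,V)$,
\begin{equation}\label{recover}
\cH^0\Theta(\E)\cong F\quad,\quad\cH^{-1}\Theta(\E)=\cH^1\Theta(\E)=0\,.
\end{equation}
So $\E$ determines $F$. By \eqref{universal}, an isomorphism $\E(F,V)\to\E(F,V')$ lifts to an endomorphism of $\U_F$. This is a non-zero scalar, so $V=V'$. We have proved (1).

For a flat family of such sheaves over a scheme $T$, the relative version of $\Theta$ gives a perfect complex on $X\times T$, compatibly with base change. By \eqref{recover}, it is exact in degrees $\pm1$ on the fibres. The local criterion for flatness \cite[12.3.3]{EGA} shows that its $\cH^0$ is flat over $T$ and commutes with base change. This gives a map of moduli functors, and hence $f$. The universal subbundle on the Grassmannian gives the morphism to the fibre. This proves (2).

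Let $m=0$. The tautological construction in families defines $\tau$. The isomorphism $F\cong\cH^0\Theta(F^{[n]})$ is induced by the inclusion of the summand $\pr_1^*F$, so it also holds in families. Thus $f\circ\tau$ is the identity. By \eqref{krug1},
\[T_{F^{[n]}}\M=\Ext^1(F^{[n]},F^{[n]})\cong T_FM\oplus\bigl(\Ext^1(F,\reg_X)\otimes\Ho^0(F)\bigr)\,.\]
So the condition $h^0(F)\,e(F)=0$ is necessary. If it holds, the map $f^*$ on completed local rings is split injective and bijective on cotangent spaces. Hence it is an isomorphism, with inverse $\tau^*$.
\end{proof}

\section{Brill--Noether loci and interpretation of the results}

We keep the assumptions of Theorem \ref{moduli}. In each statement $n$ is large with respect to the class in question.

\begin{cor}
There is a Gieseker semistable sheaf on $X^{[n]}$ with Chern character $\ch(v^{[n]})+m$ if and only if there is a sheaf $F\in M$ with
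\[-h^0(F)\le m\le h^1(F\otimes\omega_X)\,.\]
For $m=0$, the morphism $f$ induces a bijection between the connected components of $\M$ and those of $M$.
\end{cor}
\begin{proof}
The inequalities say that the Grassmannian is non-empty. For $m=0$, the morphism $f$ is proper and surjective with connected fibres.
\end{proof}

\begin{cor}
Let $m=0$. Then $\tau\colon M\to\M$ is an isomorphism if and only if $h^0(F)\,e(F)=0$ for all $F\in M$. This holds after replacing $v$ by $v\otimes\reg(kH)$ with $k\gg0$. If $L$ is an ample line bundle, then $L^{[n]}$ is the only semistable sheaf with its Chern character.
\end{cor}
\begin{proof}
If the condition holds, all the Grassmannians are points, so $\tau$ is a bijective local isomorphism. The converse is part of Theorem \ref{moduli}(3). We have $e(F(kH))=0$ for all $F\in M$ and $k\gg0$ by Serre vanishing, and $e(L)=0$ by Kodaira vanishing. For $v=[L]$, the only point of $M$ is $L$.
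\end{proof}

So every projective moduli space of stable sheaves of positive rank on $X$, in the above sense, is an entire Gieseker moduli space on $X^{[n]}$ for all large $n$, including its singularities and its non-locally free points. Without the twist, the special sheaves contribute further components.

\begin{cor}
Let $X$ be a K3 surface with $\Pic(X)=\Z H$. Let $c_1(v)=H$, $\chi:=\chi(v)\ge0$ and $m=0$, and assume that $M$ is non-empty. Then $\M$ has pure dimension $\dim M$. For each $t\ge0$ with $2t(\chi+t)\le\dim M$, it has an irreducible component whose general point lies over a sheaf $F$ with $h^1(F)=t$. For $t>0$, the general sheaf in such a component is not tautological.
\end{cor}
\begin{proof}
By \cite{Mar,Yos}, the locus $M_t\subset M$ where $h^1(F)=t$ is non-empty exactly for these $t$, and it is smooth of codimension $t(\chi+t)$. On $M_t$ we have $e(F)=t$ and $h^0(F)=\chi+t$. So the fibres of the proper morphism $f$ over $M_t$ are irreducible of dimension $t(\chi+t)$. Hence the preimage of each component of $M_t$ is irreducible of dimension $\dim M$. Each fibre contains exactly one tautological sheaf.
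\end{proof}

\begin{remark}
There is a dual form of Theorem \ref{main} for vector bundles of negative degree. The equivalence $\Phi=Rp_*q^*$ used in \cite{Sca1,Kr1} has the inverse $A\mapsto\Psi(A^\vee)^\vee$, with derived duals. Lemmas \ref{transfer} and \ref{depth} hold, with the same proofs, for $\Phi^{-1}$ in place of $\Psi$ and $\Phi^{-1}\CC(F)=((F^\vee)^{[n]})^\vee$ in place of $F^{[n]}$. Hence so does Theorem \ref{main}. This version applies to $\E^\vee$ whenever $\E$ is a $D$-semistable vector bundle with $\ch(\E)=\ch(w^{[n]})+m$, for a class $w$ of positive rank and negative degree.
\end{remark}

\begin{remark}
Twisting by the line bundle on $X^{[n]}$ induced by a numerically trivial line bundle on $X$ changes neither Chern characters nor stability. So a classification for surfaces which are not simply connected has to allow for flat twists. We do not treat such surfaces or classes of degree zero, and we have not determined the optimal $n_0$.
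\end{remark}

\end{document}
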